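\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ques}[thm]{Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\title[Kato homology of quotients and fibrations]{Kato homology of finite quotients and of rationally connected fibrations}
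\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on an arbitrary smooth projective variety $X$ over an algebraically closed field. We prove that, in every degree and with coefficients invertible in the field, the Kato homology of a smooth projective model of $X/G$ is the homology of the coinvariants of the Kato complex of $X$. It does not change when $X$ is replaced by the base of an equivariant separably rationally connected fibration. The main step is the invariance of Kato homology under such fibrations, over a base of any dimension. A unirational threefold in positive characteristic shows that separability cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. Throughout, $A$ denotes either $\ZZ/n$ with $n$ invertible in $k$, or $\ZZ$ when $k=\CC$. We use \'etale cohomology in the first case and singular cohomology in the second, and we fix roots of unity to trivialize Tate twists. The Kato complex of a variety $X$ has terms
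\[
KC_a(X,A)=\bigoplus_{x\in X_{(a)}}H^a(k(x),A),
\]
where $X_{(a)}$ is the set of points of dimension $a$. Its homology is the Kato homology $KH_a(X,A)$. If $X$ is smooth projective of dimension $d$, then $KH_2(X,A)$ is the quotient of $H_2(X,A)$ by the classes of curves, and $KH_d(X,A)$ is the unramified cohomology group $H^d_{\mathrm{nr}}(X,A)$.

This paper is motivated by the following statements, formulated in \cite{Tian}.

\begin{ques}[Tian]\label{ques}
Suppose $\operatorname{char}k=0$. Do the following morphisms induce isomorphisms on $KH_a(-,A)$ for all $a$?
\begin{itemize}
\item[(F)] A projective surjective morphism $f:X\to B$ of smooth quasi-projective varieties with rationally connected general fiber.
\item[(D)] The restriction $f^{-1}(D)\to D$ of such an $f$, where $D$ and $f^{-1}(D)$ are supported on simple normal crossing divisors.
\item[(R)] A resolution $X'\to X$ of a quasi-projective klt pair $(X,\Delta)$.
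\end{itemize}
\end{ques}

The case of (F) in which $B$ is a point and $a=2$ is Voisin's conjecture on curve classes of rationally connected varieties. Hu and Wu proved it over $\CC$, and deduced from \cite{Tian} a positive answer to Question~\ref{ques} over $\CC$ for $a\le2$ \cite{HW1}. Tian and Xu \cite{TX} proved, in effect, that $KH_2$ and $KH_3$ vanish for separably rationally connected varieties in every characteristic, and they also treated fibrations over curves. The revised version of \cite{HW2} compares the Lawson homology of one-cycles with singular homology. This covers all degrees for smooth projective complex varieties with a rationally connected fibration over a point or a curve.

For quotients, Cao and Tian proved the following.

\begin{thm}[\cite{CT}]\label{thm:CT}
Let a finite group $G$ act on a smooth projective separably rationally connected variety $X$, and let $q:X\dashrightarrow Y$ be the map to a smooth projective model of $X/G$. Then $q_*:KH_2(X,A)_G\to KH_2(Y,A)$ is surjective.
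\end{thm}

By \cite{HW1,TX}, both groups in Theorem~\ref{thm:CT} are zero. We describe the map $q_*$ for an arbitrary smooth projective $X$ and in every degree. Call a rational map an \emph{SRC fibration} if it restricts, between suitable dense open subsets, to a smooth projective morphism whose geometric fibers are separably rationally connected.

\begin{thm}\label{thm:main}
Let a finite group $G$ act on a smooth projective variety $X$ over $k$, and let $q:X\dashrightarrow Y$ be the map to a smooth projective model of $X/G$. Let $a\ge0$.
\begin{enumerate}
\item There are canonical isomorphisms
\[
H_a\bigl(KC(X,A)_G\bigr)\simeq KH_a(X/G,A)\simeq KH_a(Y,A).
\]
They identify $q_*$ with the natural map $KH_a(X,A)_G\to H_a(KC(X,A)_G)$.
\item Let $X\dashrightarrow R$ be an equivariant SRC fibration onto a smooth projective $G$-variety. Then both vertical maps in the square
\[
\begin{CD}
KH_a(X,A)_G @>{q_*}>> KH_a(Y,A)\\
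@VVV @VVV\\
KH_a(R,A)_G @>>> KH_a(R/G,A)
\end{CD}
\]
are isomorphisms. In particular, all four groups vanish for $a>\dim R$, and $q_*$ is bijective in every degree if $G$ acts trivially on $R$.
\end{enumerate}
\end{thm}

The order of $G$ may be divisible by the characteristic. Theorem~\ref{thm:CT} is contained in the case where $R$ is a point and $a=2$. In characteristic zero, part (2) applies to every $X$, with $R$ an equivariant model of its maximal rationally connected (MRC) quotient.

\begin{rem}
The map $q_*$ need not be surjective, so in part (1) coinvariants must be taken before homology. Let $X$ be a complex abelian surface of Picard number $\rho$, and let $G=\{\pm1\}$. For $X$ and its Kummer surface $Y$, the group $KH_2(-,\ZZ)$ is dual to the transcendental lattice $T(-)$. Since $q^*T(Y)=2T(X)$, the cokernel of $q_*$ is $(\ZZ/2)^{6-\rho}$.
\end{rem}

The word ``separably'' cannot be removed from Theorem~\ref{thm:CT} or from Theorem~\ref{thm:main}(2).

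\begin{thm}\label{thm:example}
Suppose $k$ has characteristic $p\not\equiv0,1\pmod 5$ and is not algebraic over $\mathbb F_p$. There are a smooth projective unirational threefold $X$ with an action of $G=\ZZ/5$, and a smooth projective model $Y$ of $X/G$, such that $KH_2(X,\ZZ/5)_G\to KH_2(Y,\ZZ/5)$ is not surjective. Moreover $CH_1(Y)\otimes\ZZ_5\to H^4(Y,\ZZ_5(2))$ is not surjective.
\end{thm}

Both parts of Theorem~\ref{thm:main} rest on the following fibration theorem.

\begin{thm}\label{thm:fibration}
An SRC fibration $X\dashrightarrow B$ between smooth projective varieties over $k$ induces isomorphisms $KH_a(X,A)\simeq KH_a(B,A)$ for all $a$.
\end{thm}

\begin{cor}\label{cor}
Suppose $\operatorname{char}k=0$.
\begin{enumerate}
\item The Kato homology of a smooth projective variety vanishes above the dimension of its MRC quotient. In particular, $H^d_{\mathrm{nr}}(X,\ZZ/n)=0$ for every smooth projective uniruled $d$-fold $X$.
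\item All three parts of Question~\ref{ques} have a positive answer.
\end{enumerate}
\end{cor}

Part (2) uses the induction of \cite{Tian}, which relies on the minimal model program. We do not prove its analogue in positive characteristic, and we do not treat coefficients divisible by the characteristic.

The proofs do not use the results of \cite{CT,HW1,HW2,TX}. In Section~\ref{sec:prelim} we compute Kato homology by families of zero-cycles depending rationally on a variable $t$. In Section~\ref{sec:fibration} we place two such families on different sheets of a trivial cover of the $t$-line, and deform the cover to a Kummer cover. Artin vanishing forces the resulting characteristic class of degree $a$ to be supported over a set of covers of dimension at most $a$. Very free curves allow the families to follow the cover in arbitrarily many directions, so the class is zero. Section~\ref{sec:quotients} treats quotients.

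Several ideas come from earlier work. Our families are modeled on those of Friedlander--Suslin \cite{FS} and Gaitsgory \cite{Ga}. Attaching rational curves to remove obstructions is the method of Koll\'ar--Miyaoka--Mori and Graber--Harris--Starr \cite{Ko,GHS}. Degenerating cyclic covers and Weil restriction are used for related purposes in \cite{TX}. The reduction through Sylow and central subgroups follows \cite{CT}.

\section{Preliminaries}\label{sec:prelim}

Let $p$ be the exponential characteristic of $k$. Fix a prime $\ell\ne p$ and put $\Lambda=\ZZ/\ell$. Schemes are separated and of finite type over $k$. Presheaves with transfers and motives have coefficients in $\ZZ[1/p]$.

\subsection{Kato homology and birational motives}

Let $DM$ be Voevodsky's category of bounded above effective motivic complexes \cite{MVW}. A scheme $Y$ represents a presheaf with transfers $L(Y)$, with motive $M(Y)$. On all schemes, $M(-)$ is homotopy invariant and has Mayer--Vietoris triangles for elementary Nisnevich squares. By \cite{HK,KS}, every $M\in DM$ lies in a functorial triangle
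\begin{equation}\label{eq:slice}
\underline{\Hom}(\ZZ(1),M)(1)\longrightarrow M\longrightarrow\overline M\longrightarrow
\end{equation}
with the following properties. The presheaves $T\mapsto\Hom(M(T)[i],\overline M)$ on smooth schemes are homotopy invariant and \emph{birational}, that is, they invert dense open immersions. One has $R\Hom(\ZZ(1),\overline M)=0$. The functor $Y\mapsto\overline{M(Y)}$ inverts dense open immersions of smooth schemes. Put
\[
\Phi(M)=R\Hom(\ZZ,\overline M),\qquad\Phi(Y)=\Phi(M(Y)).
\]
For smooth $Y$, the complex $\Phi(Y)$ depends only on the function field and is functorial for dominant rational maps. A morphism of schemes, or an extension of function fields, is an \emph{$\ell$-equivalence} if it induces a quasi-isomorphism on $\Phi\otimes^L\Lambda$.

The next lemma restates the known relation between Kato homology and one-cycles; compare \cite{Lu}.

\begin{lem}\label{lem:kato}
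For proper $Y$ and $n$ prime to $p$, there are isomorphisms
\[
H_a(\Phi(Y)\otimes^L\ZZ/n)\simeq KH_a(Y,\ZZ/n),
\]
natural in $Y$.
\end{lem}
\begin{proof}
Work with $\ZZ/n$-coefficients. Let $C$ be the fiber of the map $\tau:\ZZ/n\to\ZZ/n(1)$ given by a primitive $n$-th root of unity. By Suslin rigidity, \'etale sheafification of motives is a tensor functor which preserves sections over $k$ and inverts $\tau$ \cite[Lectures 7, 9, 10]{MVW}. Together with cancellation, this gives $R\Hom(C,N(1))=0$ for every $N$. Hence \eqref{eq:slice} yields
\[
R\Hom(C,M)\simeq R\Hom(C,\overline M)\simeq\Phi(M).
\]
Now consider the homology theory $Y\mapsto\Hom(C[a],M^c(Y))$. Since $p$ is inverted, localization and duality hold for $M^c$ \cite{Ke}. At a point $x$ of dimension $b$ this theory takes the value
\[
H^{2b-a}\bigl(k(x),\operatorname{cone}(\ZZ/n(b-1)\xrightarrow{\tau}\ZZ/n(b))\bigr).
\]
By the norm residue theorem, this is $H^b_{\text{\'et}}(k(x),\ZZ/n)$ if $a=b$, and zero otherwise. The identification is induced by the \'etale cycle map, so it respects boundary maps and proper pushforward. The niveau spectral sequence therefore reduces to the Kato complex.
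\end{proof}

For a rational map of smooth projective varieties, the resulting pushforward is the action of the closure of the graph. In degree two it is the map considered in \cite{CT}.

\begin{rem}\label{rem:integral}
Let $k=\CC$. The complex $KC(Y,\ZZ)$ is torsion free, and its reduction modulo $\ell$ is $KC(Y,\Lambda)$ \cite[Th\'eor\`eme 3.1]{CTV}. So a morphism of projective varieties induces isomorphisms on $KH_*(-,\ZZ)$ provided that it does so rationally and is an $\ell$-equivalence for all $\ell$.

For $X$ smooth projective of dimension $d$, correspondences act on $KH_a(X,\ZZ)=H^{d-a}(X,\mc H^d(\ZZ))$ \cite[Appendice]{CTV}. A correspondence supported over a divisor of $X$ acts by zero, since $\mc H^d$ vanishes on a resolution of that divisor. Thus the action of a correspondence from $X$ to $Y$ depends only on its class in $CH_0(Y_{\CC(X)})$.
\end{rem}

\subsection{Rational families of zero-cycles}

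Let $t$ be the coordinate on $\AAA^1$. An open subset $V\subset\AAA^1_T$ is \emph{admissible} if it surjects onto $T$. For a presheaf $\mc F$, put
\[
\mc F^\flat(T)=\varinjlim_{V\subset\AAA^1_T\text{ admissible}}\mc F(V).
\]
If $T'\to T$ is finite, the image in $\AAA^1_T$ of the complement of an admissible subset of $\AAA^1_{T'}$ has admissible complement. Hence $\mc F^\flat$ has transfers if $\mc F$ does.

\begin{lem}\label{lem:flat}
Let $\mc F$ be a bounded above complex of presheaves with transfers, with motive $M$. Then $\mc F^\flat(\Delta^\bullet)\simeq\Phi(M)$, naturally in $\mc F$. Moreover $\Phi(Y\times\Gm)\simeq\Phi(Y)$ for every scheme $Y$.
\end{lem}
\begin{proof}
The functor $\Phi'(\mc F)=\mc F^\flat(\Delta^\bullet)$ is exact, commutes with direct sums, and takes $\AAA^1$-homotopic maps to homotopic maps. Hence $\Phi'(\mc F)\simeq\Phi'(C_*\mc F)$.

Suppose $M=0$. Then every homology presheaf $\mc H$ of $C_*\mc F$ has trivial Zariski sheafification \cite[Theorem 22.2]{MVW}. So does $\mc H^\flat$: a section of $\mc H$ over $V$ vanishes near the generic point of the fiber over any $x\in T$, hence on a set admissible over a neighborhood of $x$. By \cite[Theorem 13.12]{MVW}, $\Phi'(\mc H)$ is acyclic. Thus $\Phi'$ is a triangulated functor on $DM$.

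We next show that $\mathrm{pr}_*:\Phi'(L(Y\times\Gm))\to\Phi'(L(Y))$ is a quasi-isomorphism. Every nonzero $\theta\in k[t]$ gives a section $\theta_*$ of this map. Represent a homology class of the source by $x\in L(Y\times\Gm)(V)$ with all faces zero, where $V\subset\AAA^1_{\Delta^a}$ is admissible. Choose $\theta\neq0$ with a zero in every fiber of $V$. Push $x$ forward by
\[
(y,u)\longmapsto\bigl(y,(1-\lambda)u+\lambda\theta(t)\bigr),\qquad\lambda\in\AAA^1.
\]
If $\lambda\ne1$, the second coordinate is invertible above the zeros of $\theta$. If $\lambda=1$, it is invertible above all other points. We thus obtain an element of $L(Y\times\Gm)^\flat(\Delta^a\times\AAA^1)$, which shows that $x$ is homologous to $\theta_*\mathrm{pr}_*x$.

Resolving by representable presheaves, we get $\Phi'(N(1))=0$ for all $N$. So $\Phi'(M)\simeq\Phi'(\overline M)$. Represent $\overline M$ by a bounded above complex $\mc B$ whose homology presheaves are birational and homotopy invariant; a truncation of a K-injective model will do. Then $\mc B(k)\to\mc B^\flat(\Delta^\bullet)$ is a quasi-isomorphism, so $\Phi'(\overline M)\simeq\Phi(M)$.
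\end{proof}

We also need singular parameter schemes. For quasi-projective $Y$, the presheaf $L(Y)$ extends to all schemes as the free qfh sheaf of $\ZZ[1/p]$-modules on $Y$. Over a normal scheme $V$, its sections are the cycles on $V\times Y$ whose components are finite and surjective over components of $V$. A morphism $V\to\Sym^mY$ defines a section, and for normal connected $V$ every effective section arises in this way up to a power of $p$ \cite[Theorems 6.7, 6.8]{SV}.

The presheaf $L(Y)^\flat$ is again a qfh sheaf. Indeed, its sections are determined at generic points, and they glue along Zariski covers and finite surjections. We use the following theorem of Suslin and Voevodsky \cite[Theorem 7.6, Corollary 10.10]{SV}; see \cite{Ge} for positive characteristic.

\begin{thm}\label{thm:SV}
For a bounded above complex $\mc F$ of qfh sheaves there are natural isomorphisms
\[
\Ext^a_h(\mc F_h,\Lambda)\simeq\Ext^a(\mc F(\Delta^\bullet),\Lambda),
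\]
where $h$ refers to the h-topology. For $\mc F=L(T)$ the left side is $H^a_{\text{\'et}}(T,\Lambda)$.
\end{thm}

Put $H^a_\flat(Y)=\Ext^a(\Phi(Y),\Lambda)$. This group surjects onto $\Hom(H_a\Phi(Y),\Lambda)$. By Lemma~\ref{lem:flat} and Theorem~\ref{thm:SV}, it equals $\Ext^a_h(L(Y)^\flat_h,\Lambda)$. Thus $\alpha\in H^a_\flat(Y)$ assigns to each $\xi\in L(Y)^\flat(T)$ a class
\[
\alpha(\xi)\in H^a(T,\Lambda),
\]
which is additive in $\xi$ and natural in $T$ and $L(Y)$.

\begin{lem}\label{lem:shrink}
Let $T$ be quasi-affine and let $V\subset\AAA^1_T$ be admissible. Every vector bundle of constant rank on $V$ is trivial on a smaller admissible subset. Also, $V$ contains an admissible subset $\{\delta\neq0\}$ with $\delta\in\mc O(T)[t]$.
\end{lem}
\begin{proof}
Choose finitely many generating sections of the bundle, and let $r$ be its rank. For each $w\in T(k)$, some $r$ of them form a basis at all but finitely many points of $V_w$. By quasi-compactness there are distinct $t_1,\dots,t_m\in k$ and $r$-tuples $J_1,\dots,J_m$ of generators such that, for every $w$, some $(w,t_j)$ lies in $V$ and $J_j$ is a basis there. Lagrange interpolation gives $r$ combinations of the generators, with coefficients in $k[t]$, which specialize to $J_j$ at $t=t_j$. They form a basis on an admissible subset. For the second assertion, interpolate in the same way between generators of the ideal of the complement of $V$.
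\end{proof}

\section{Rationally connected fibrations and Kato homology}\label{sec:fibration}

The following covers are used throughout this section.

\begin{constr}\label{constr}
Let $b_1,\dots,b_r\in k$ be distinct, and put $\AAA^\circ=\AAA^1\setminus\{b_1,\dots,b_r\}$. Let $s_1,\dots,s_r$ be coordinates on $\AAA^r$. The equations
\begin{equation}\label{eq:cover}
u_i^\ell=1+\frac{s_i^\ell}{t-b_i},\qquad1\le i\le r,
\end{equation}
define a finite free cover $\mc C\to\AAA^r\times\AAA^\circ$ of degree $\ell^r$. The coordinates $v_i=u_i/s_i$ extend it to a finite flat cover of $(\PP^1)^r\times\AAA^\circ$. Over $s_i=\infty$ its $i$-th factor is $v_i^\ell=1/(t-b_i)$, which is totally ramified at $t=\infty$. Over $s_i=0$ the $i$-th factor is the trivial cover, with sheets $u_i=\omega\in\mu_\ell$; there we regard it as defined at $t=b_i$ too.

For a scheme $W$ over $\AAA^r$, a \emph{rational map} $g:\mc C_W\dashrightarrow P$ means a morphism defined above an admissible subset $V\subset\AAA^1_W$. If $P$ is projective, the fibers of $\mc C$ give a morphism $V\to\Sym^{\ell^r}P$, and hence an element $\tr g\in L(P)^\flat(W)$.
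\end{constr}

\subsection{Analysis of sections}

A $Z$-scheme is \emph{standard smooth} if it is cut out in $\AAA^{d+c}_Z$ by $c$ equations whose Jacobian in the last $c$ variables is invertible on it. We write $\mc T$ for relative tangent bundles.

\begin{defn}
A $Z$-scheme $\mc Y$ is \emph{good} if it is standard smooth and is open in a smooth quasi-projective $Z$-scheme $\mc E$ whose closed fibers $E$ satisfy:
\begin{itemize}
\item[$(*)$] for distinct $z_1,\dots,z_m\in\PP^1(k)$ and any $y_1,\dots,y_m\in E(k)$, there is $\gamma:\PP^1\to E$ with $\gamma(z_i)=y_i$ and $H^1(\gamma^*\mc T(-\sum z_i))=0$.
\end{itemize}
\end{defn}

A smooth projective separably rationally connected variety satisfies $(*)$. To see this, take a very free curve through the $y_i$ \cite[IV.3.9]{Ko} and precompose it with a suitable self-map of $\PP^1$ of large degree.

Goodness is preserved by base change. It is also preserved by Weil restriction along a finite free morphism $Z\to V$. For standard smoothness, expand the equations in a basis. For $(*)$, choose curves over the points of the Artinian fiber $Z_v$ and lift them to $Z_v$ with the prescribed values. The vanishing of $H^1$ removes the obstructions, and the new bundle $\gamma^*\mc T$ is an iterated extension of the old ones.

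\begin{lem}\label{lem:neck}
Let $V=\{\delta\ne0\}\subset\AAA^1_W$ be admissible, and let $\sigma_\omega$, $\omega\in\mu_\ell$, be sections of a good $V$-scheme $\mc Y$. Let $(w,b)\in V(k)$, and let $\Xi\subset k\setminus\{b\}$ be finite. Then there exist
\begin{itemize}
\item a finite set $\Theta\subset k\setminus\Xi$ containing $b$,
\item an affine \'etale neighborhood $W'$ of $(w,0)$ in $W\times\AAA^1_s$,
\item an admissible subset $V'=\{\delta'\ne0\}\subset\AAA^1_{W'}$ lying over $V\setminus\{t=b\}$,
\item a $V$-morphism $g$ from the cover $u^\ell=1+s^\ell/(t-b)$ of $V'$ to $\mc Y$,
\end{itemize}
such that, over $s=0$, the polynomial $\delta'$ is a power of $\delta\prod_{c\in\Theta}(t-c)$ and $g$ equals $\sigma_\omega$ on the sheet $u=\omega$.
\end{lem}
\begin{proof}
We may assume that $W$ is affine and $\{t=b\}\subset V$. Homogenizing $\delta$ in degree $\deg\delta+1$ gives a relative Cartier divisor $D\subset\PP^1_W$ with complement $V$. Put $O=\PP^1_W\setminus\{t=b\}$, and let $\varphi$ be an equation of $D$ on $O$.

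\emph{Step 1: models at the poles.} Over $O\setminus D$, an affine change of coordinates moves $\sigma_\omega$ to the origin and puts the equations of $\mc Y$ in the form
\[
y_j+(\text{terms of order}\ge2\text{ in }x,y)=0.
\]
Substitute $(x,y)=\varphi^N(x',y')$ and divide by $\varphi^N$. For $N$ large this defines an $O$-scheme which is smooth along the origin. Glue its smooth locus to $\mc E$ along $\mc Y|_{O\setminus D}$. We obtain a smooth separated scheme $\mc E_\omega\to\PP^1_W$ which extends $\mc E$, and in which $\sigma_\omega$ extends to a section over $\PP^1_W$.

\emph{Step 2: a comb.} The equation $(t-b)(u^\ell-1)=s^\ell$ defines a flat family of curves in $\PP^1_t\times\PP^1_u$. Its fiber at $s=0$ consists of the $\ell$ sheets and the line $t=b$. By $(*)$, map this line to $\mc E_{(w,b)}$ by a curve $\gamma$ with $\gamma(\omega)=\sigma_\omega(w,b)$ and $H^1(\gamma^*\mc T(-\mu_\ell))=0$.

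Put $H=\bigoplus_\omega H^1(\PP^1_w,\sigma_\omega^*\mc T)$. Choose distinct points $c_1,\dots,c_m$ of $V_w\setminus(\Xi\cup\{b\})$ and sheets $\omega_j$. Choose very free curves $\gamma_j$ in $\mc E_{(w,c_j)}$ with $\gamma_j(0)=\sigma_{\omega_j}(w,c_j)$. We may arrange that the principal parts $\gamma_j'(0)/(t-c_j)$ span $H$. Indeed, by Serre duality a nonzero linear form on $H$ is a tuple of sections of $\sigma_\omega^*\mc T^\vee\otimes\Omega^1_{\PP^1}$, one of which is nonzero at a general point. A general very free curve through a given point has a general tangent vector there.

Introduce parameters $\epsilon_1,\dots,\epsilon_m$, and work over a small \'etale neighborhood $S$ of $(w,0,0)$ in $W\times\AAA^1_s\times\AAA^m_\epsilon$. In our family of curves, the point $t=c_j$ of the sheet $\omega_j$ extends to a section lying over $t=c_j$. For each $j$, blow up the part of this section over $\epsilon_j=0$. This gives a flat projective family $\mc G\to S$, whose central fiber $\mc G_0$ has a tooth at each $c_j$.

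The preimage of $D$ in $\mc G$ splits into $\ell$ disjoint pieces, one for each sheet. Use $\mc E_\omega$ near the piece indexed by $\omega$, and $\mc E$ elsewhere. This defines a smooth separated scheme $\widetilde{\mc E}\to\mc G$. The maps $\sigma_\omega,\gamma,\gamma_j$ form a section $\sigma$ of it over $\mc G_0$.

\emph{Step 3: deformation.} Let $\mathrm{Sec}\to S$ be the algebraic space of sections of $\widetilde{\mc E}\to\mc G$ \cite{Ol}. Its obstruction space at $\sigma$ is $H^1(\mc G_0,\sigma^*\mc T)$, which equals $H$ by the choice of $\gamma$ and the $\gamma_j$.

Near the $j$-th node, $\mc G$ has the equation $(t-c_j)z=\epsilon_j$. In \'etale coordinates, $\sigma$ extends locally as $\sigma_{\omega_j}(t)+\gamma_j(z)-\gamma_j(0)$. To first order in $\epsilon_j$, this differs on the sheet from $\sigma_{\omega_j}$ by $\epsilon_j\gamma_j'(0)/(t-c_j)$. So the obstruction classes of the directions $\partial/\partial\epsilon_j$ span $H$. Any obstruction over a small extension can therefore be cancelled by changing the $\epsilon_j$. Hence $\mathrm{Sec}\to W\times\AAA^1_s$ is smooth at $\sigma$.

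The curves $\gamma$ and $\gamma_j$ are unobstructed with prescribed attaching points. Thus, \'etale locally on $W$, the section $\sigma$ extends over $s=\epsilon=0$ with the given $\sigma_\omega$ on the sheets. By smoothness this extends further to a section of $\mathrm{Sec}\to W\times\AAA^1_s$ over an affine \'etale neighborhood $W'$ of $(w,0)$.

Put $\Theta=\{b,c_1,\dots,c_m\}$ and $\delta_1=\delta\prod_{c\in\Theta}(t-c)$. Above $\{\delta_1\ne0\}$, the curve $\mc G_{W'}$ is the cover in the statement, and it maps to $\mc E$. Let $Z\subset\AAA^1_{W'}$ be the union of $\{\delta_1=0\}$ and the image of the locus where this map leaves $\mc Y$. Then $Z$ is closed, and over $s=0$ it equals $\{\delta_1=0\}$. So its ideal contains an element $\delta'$ congruent to a power of $\delta_1$ modulo $s$. After shrinking $W'$, the set $\{\delta'\ne0\}$ is admissible.
\end{proof}

Now fix a quasi-affine scheme $T$, an admissible $V\subset\AAA^1_T$, and a good $V$-scheme $\mc Y$ with a section $\sigma_0$. A \emph{stage} consists of distinct points $b_1,\dots,b_r$, a quasi-affine scheme $W$ over $T\times\AAA^r$, and a rational map $g:\mc C_W\dashrightarrow\mc Y$ over $\AAA^1_T$.

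\begin{lem}\label{lem:stage}
Given a stage and an integer $\rho\ge1$, there are a stage $(b_1,\dots,b_{r^+};W^+,g^+)$, extending the list of points, and a morphism $\iota:W\to W^+$ over the inclusion $T\times\AAA^r\times\{0\}\subset T\times\AAA^{r^+}$, with the following properties.
\begin{enumerate}
\item The pullback $\iota^*g^+$ is $g$ on one of the $\ell^{r^+-r}$ copies of $\mc C_W$, and $\sigma_0$ on all the others.
\item For each $w\in W(k)$ there is a set $I$ of $\rho$ new indices such that $\iota$ extends to an $\AAA^{r^+}$-morphism from an \'etale neighborhood of $(w,0)$ in $W\times\AAA^I$ to $W^+$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:shrink}, $g$ is defined above an admissible set $\{\delta\neq0\}$. Add $\deg\delta+\rho$ new points $b_i$. Let $\mc C^+$ be the enlarged cover, and let $g^0$ be the map described in (1).

For $w\in W(k)$, choose a set $I$ of $\rho$ new indices with $\delta(w,b_i)\ne0$. We deform $g^0$ in the directions $s_i$, $i\in I$, one at a time. While $s_i=0$, a map from $\mc C^+$ to $\mc Y$ amounts to $\ell$ sections of the Weil restriction of $\mc Y$ along the product of the other factors of $\mc C^+$. This Weil restriction is good. So Lemma~\ref{lem:neck} applies, with $b=b_i$ and with $\Xi$ the set of points still to be treated.

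We obtain an affine \'etale neighborhood $W_w$ of $(w,0)$ in $W\times\AAA^I$ and an extension $g_w$ of $g^0$, defined above an admissible set $\{\delta_w\ne0\}$. On $s_I=0$, the polynomial $\delta_w$ is a product of powers of $\delta$ and of linear factors $t-c$ with $c\in k$. Finitely many $W_w$ suffice to cover $W\times\{0\}$. Let $\delta^+$ be the product of $\delta$ and all linear factors that occur for them.

Write maps from $\mc C^+$ to $\mc Y\subset\AAA^N_V$ in the monomial basis in the $u_i$. They become tuples of fractions in $t$. For $e$ large we can write $g^0=F/(\delta^+)^e$ and $g_w=F_w/D_w$, where $F,F_w$ are tuples of polynomials, and $D_w$ is nonzero on every fiber and restricts to $(\delta^+)^e$ on $s_I=0$. Then $F_w$ restricts to $F$, since $\delta^+$ is not a zero divisor.

Let $e'$ bound the degrees of all these polynomials. Let $W^+$ be the scheme over $T\times\AAA^{r^+}$ of pairs $(F',D')$ of degree at most $e'$, with $D'\ne0$, such that $F'/D'$ satisfies the equations of $\mc Y$. It is quasi-affine and carries a tautological rational map $g^+$. The pair $(F,(\delta^+)^e)$ defines $\iota$, and the pairs $(F_w,D_w)$ define its extensions.
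\end{proof}

\subsection{Analysis of characteristic classes}

The next proposition uses only the projectivity of the target.

\begin{prop}\label{prop:support}
Let $P$ be a projective variety and $\alpha\in H^a_\flat(P)$. Let $W$ be a quasi-affine scheme over $\AAA^r$, and let $g:\mc C_W\dashrightarrow P$ be a rational map. There is a closed subset $\Sigma\subset\AAA^r$ of dimension at most $a$ such that $\alpha(\tr g)$ vanishes on the preimage of $\AAA^r\setminus\Sigma$.
\end{prop}
\begin{proof}
\emph{Step 1: compactification.} Put $S=(\PP^1)^r$. Let $\mc P$ be the $\ell^r$-th relative symmetric power of $P\times\mc C\to S\times\AAA^\circ$, embedded as a closed subscheme of $\PP^N\times S\times\AAA^\circ$. The graph of $g$ gives a morphism from an admissible subset of $\AAA^1_W$ to $\mc P$. By Lemma~\ref{lem:shrink}, on a smaller admissible subset its coordinates in $\PP^N$ are polynomials in $\mc O(W)[t]$, say of degree at most $e$.

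Let $\overline W\subset S\times\PP(k[t]_{\le e}^{N+1})$ be the closed subscheme of tuples satisfying the homogeneous equations of $\mc P$ identically in $t$. Then $W$ maps to $\overline W$, and an admissible subset $\overline V\subset\overline W\times\AAA^\circ$ maps to $\mc P$. Projecting to $P$ gives $\xi\in L(P)^\flat(\overline W)$, whose pullback to $W$ is $\tr g$.

\emph{Step 2: vanishing at infinity.} For a nonempty $I\subset\{1,\dots,r\}$, let $\overline W_I$ be the locus where $s_i=\infty$ for all $i\in I$. Put $\partial=\bigcup_i\overline W_{\{i\}}$. We claim that $\alpha(\xi)|_\partial=0$.

Let $\phi_I:C_I\to\PP^1$ be the smooth projective curve with function field $k(t)(v_i:i\in I)$, where $v_i^\ell=1/(t-b_i)$. It is finite \'etale over $\AAA^\circ$. For $\mc F$ with transfers, put
\[
\mc F^I(T)=\varinjlim_V\mc F(V\times_{\PP^1}C_I).
\]
The transfers along $C_J\to C_I$, for $J\supset I$, give an augmented alternating complex
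\begin{equation}\label{eq:cube}
\mc F^\bullet=\Bigl[\cdots\to\bigoplus_{|I|=2}\mc F^I\to\bigoplus_{|I|=1}\mc F^I\Bigr]\longrightarrow\mc F^\flat.
\end{equation}
Take $\mc F=L(P)$, so that all terms are qfh sheaves. Over $\overline W_I$ the cover $\mc C$ projects to $C_I$, and the universal cycle projects to a relative zero-cycle on $P\times(\overline V\times_{\PP^1}C_I)$ over $\overline V$. As $\phi_I$ is finite \'etale there, this is an element $\xi_I\in\mc F^I(\overline W_I)$. These elements transfer to one another and to $\xi$.

The alternating complex of the h-sheaves $L(\overline W_I)_h$ resolves $L(\partial)_h$, because closed covers are h-covers. Hence $\xi|_\partial$ factors through \eqref{eq:cube} in the derived category of h-sheaves. By Theorem~\ref{thm:SV}, it suffices to show that
\[
\Tot\mc F^\bullet(\Delta^\bullet)\longrightarrow\mc F^\flat(\Delta^\bullet)
\]
is divisible by $\ell$ in the derived category of abelian groups.

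Represent $M(P)\to\overline{M(P)}$ by a map $\mc F\to\mc B$, with $\mc B$ as in the proof of Lemma~\ref{lem:flat}. Since $\mc F^\flat(\Delta^\bullet)\to\mc B^\flat(\Delta^\bullet)$ is a quasi-isomorphism, we may replace $\mc F$ by $\mc B$. The maps $\mc B(C_I)\to\mc B^I(\Delta^\bullet)$ and $\mc B(\PP^1)\to\mc B^\flat(\Delta^\bullet)$ are quasi-isomorphisms compatible with transfers. We are thus reduced to the composite
\[
\Tot\Bigl[\cdots\to\bigoplus_{i<j}\mc B(C_{\{i,j\}})\to\bigoplus_i\mc B(C_{\{i\}})\Bigr]\longrightarrow\mc B(\PP^1)\xrightarrow{\ \infty^*\ }\mc B(k),
\]
whose last map is a quasi-isomorphism. On $\mc B(C_{\{i\}})$ the composite is pullback along the zero-cycle $\phi_{\{i\}}^*(\infty)=\ell\cdot\infty_i$, where $\infty_i$ is the point over $\infty$. The cycles $\infty_i$ and $\infty_j$ have the same inverse image on $C_{\{i,j\}}$, namely $\frac1\ell\phi_{\{i,j\}}^*(\infty)$. So the maps $\infty_i^*$ themselves define a chain map on the total complex, and the composite is $\ell$ times this map. The claim follows.

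\emph{Step 3: Artin vanishing.} Let $\pi:\overline W\to S$ be the projection, and put $\mc K=(R\pi_*\Lambda)|_{\AAA^r}$. Since $\pi$ is proper, Step 2 shows that $\alpha(\xi)$ comes from $H^a_c(\AAA^r,\mc K)$. As $\AAA^r$ is affine, the perverse truncation satisfies $H^a_c(\AAA^r,{}^{\mathfrak p}\tau_{>a}\mc K)=0$ \cite[4.1.2]{BBD}. So the class comes from $\mc K'={}^{\mathfrak p}\tau_{\le a}\mc K$.

By definition, $\dim\operatorname{Supp}\mc H^i(\mc K')\le a-i$. Let $\Sigma$ be the closure of the union of these supports for $i\ge0$. Outside $\Sigma$, the complex $\mc K'$ lies in negative degrees and $\mc K$ lies in nonnegative degrees. Hence the map $\mc K'\to\mc K$ is zero there.
\end{proof}

\begin{prop}\label{prop:independence}
Let $T$ be quasi-affine, let $V\subset\AAA^1_T$ be admissible, and let $\sigma_0,\sigma_1$ be sections of a good $V$-scheme $\mc Y$. Let $\psi:\mc Y\to P$ be a morphism to a projective variety. For every $\alpha\in H^a_\flat(P)$,
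\[
\alpha(\psi\sigma_1)=\alpha(\psi\sigma_0)\quad\text{in }H^a(T,\Lambda).
\]
\end{prop}
\begin{proof}
Start from the stage with $r=0$, $W=T$ and $g=\sigma_1$. Apply Lemma~\ref{lem:stage} successively $a+1$ times, with $\rho=2a+1$. We get morphisms
\[
T=W_0\to W_1\to\cdots\to W_{a+1}
\]
over some $\AAA^r$ with $r\geq1$, and a rational map $g$ over $W_{a+1}$. Put $c=\alpha(\tr\psi g)$. By Lemma~\ref{lem:stage}(1), the pullback of $c$ to $T$ is
\[
\alpha(\psi\sigma_1)+(\ell^r-1)\,\alpha(\psi\sigma_0)=\alpha(\psi\sigma_1)-\alpha(\psi\sigma_0).
\]
Take $\Sigma$ as in Proposition~\ref{prop:support}. Let $\mc K_j$ be the local cohomology complex of $\Lambda$ on $W_j$ with supports in the preimage of $\Sigma$. Then $c$ comes from $H^a(W_{a+1},\tau_{\le a}\mc K_{a+1})$.

We claim that $\iota^*\mc K_{j+1}\to\mc K_j$ is zero on $\mc H^i$ for $i\le a$. By Lemma~\ref{lem:stage}(2), the map on stalks at a closed point $w$ factors through a stalk of $\mc H^i_Z(\Lambda)$, where $Z\subset W_j\times\AAA^I$ is the preimage of $\Sigma$. The fibers of $h:Z\to W_j$ have dimension at most $a$. Since $W_j\times\AAA^I$ is smooth of relative dimension $\rho$ over $W_j$, the local cohomology complex along $Z$ is $Rh^!\Lambda[-2\rho]$. It lies in degrees at least $2\rho-2a>a$ \cite[XVIII, 3.1.7]{SGA4}. This proves the claim.

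Consequently, for $i\leq a$, a class coming from $\tau_{\le i}\mc K_{j+1}$ pulls back to a class coming from $\tau_{\le i-1}\mc K_j$. After $a+1$ steps, $c|_T$ comes from $\tau_{\le-1}\mc K_0=0$.
\end{proof}

\subsection{Proof of the fibration theorem}

\begin{prop}\label{prop:fibration}
Let $U$ be a smooth quasi-projective variety, and let $f:\mc X\to U$ be smooth and projective with separably rationally connected geometric fibers. Then $f$ is an $\ell$-equivalence.
\end{prop}
\begin{proof}
We may shrink $U$ whenever convenient. In Steps 1 and 2 we assume that $f$ has a section $e$.

\emph{Step 1: reduction to a projective target.} Consider the idempotent $\varepsilon=1-(ef)_*$ of $H_a=H_a\Phi(\mc X)$. The generic point of $\mc X$ and its image under $ef$ are two $k(\mc X)$-points of a rationally connected variety. So a positive multiple $N$ of their difference is rationally equivalent to zero. Spreading out, $N(\mathrm{id}-ef)$ is $\AAA^1$-homotopic to zero as a finite correspondence from a dense open subset of $\mc X$ to $\mc X$. Hence $N\varepsilon=0$. It suffices to prove
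\begin{equation}\label{eq:divisible}
\varepsilon H_a\subset\ell H_a\qquad\text{for all }a.
\end{equation}
Indeed, $\varepsilon H_a$ is then $\ell$-divisible and of bounded exponent, so $\ell$ acts invertibly on it.

By Gabber's theorem \cite[Expos\'e X, Th\'eor\`eme 2.1]{ILO}, there is a smooth projective variety $X'$ with a dominant generically finite rational map to $\mc X$ of degree prime to $\ell$. Its transpose is a finite correspondence from a dense open $\mc X^\circ\subset\mc X$ to $X'$, and it is injective on $H_a/\ell$.

By \cite[11.15, 11.17]{MVW}, the generic point of $e(U)$ has an open neighborhood $Y$ with a finite correspondence $Y\to\mc X^\circ$ which is homotopic in $\mc X$ to the inclusion. The composite $\Gamma:Y\to X'$ is then injective on $H_a\Phi(Y)/\ell=H_a/\ell$. Shrinking $Y$ and $U$, we may assume that both are affine, that $Y$ is standard smooth over $U$, and that $e(U)\subset Y$. Now \eqref{eq:divisible} follows if we show
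\begin{equation}\label{eq:pairing}
\langle\alpha,\Gamma x\rangle=\langle\alpha,\Gamma ef\,x\rangle\qquad\text{for }x\in H_a\Phi(Y),\ \alpha\in H^a_\flat(X').
\end{equation}
We prove this for every finite correspondence $\Gamma$. By linearity we may assume that $\Gamma$ is given by a morphism $Y\to\Sym^{m'}X'$.

\emph{Step 2: proof of \eqref{eq:pairing}.} Represent $x$ by an element of $L(Y)^\flat(\Delta^a)$ with all faces zero. After multiplying by a power of $p$, write it as $x^+-x^-$, where $x^\pm$ are morphisms to symmetric powers of $Y$. They agree on the faces. Let $T$ be the affine scheme obtained by gluing two copies of $\Delta^a$ along their boundary. Then $x^\pm$ glue to a morphism $\xi:V\to\Sym^mY$, with $V\subset\AAA^1_T$ admissible. The difference of the two simplices is a cycle in $L(T)(\Delta^\bullet)$, and $\xi$ carries it to $x$. (For $a=0$, assume by linearity that $x$ is effective, and take $T=\Spec k$.) By the naturality in Theorem~\ref{thm:SV}, it suffices to prove
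\begin{equation}\label{eq:classes}
\alpha(\Gamma\xi)=\alpha(\Gamma ef\xi)\quad\text{in }H^a(T,\Lambda).
\end{equation}

Choose a Noether normalization $(y_1,\dots,y_d):Y\to\AAA^d$. It is finite and flat, since $Y$ is smooth. Let $\chi_i\in\mc O(V)[z]$ be the characteristic polynomial of $y_i$ on the cycle $\xi$. The equations $\chi_i(y_i)=0$ define a closed subscheme $Z\subset V\times Y$, finite and flat over $V$, which contains the support of $\xi$. By Lemma~\ref{lem:shrink} we may assume that $V$ is affine and that $Z$ is free over $V$. Since $V$ is reduced, $\xi$ factors through the closed subscheme $\Sym^m(Z/V)\subset V\times\Sym^mY$.

Let $\mc Y$ be the Weil restriction of $Z\times_UY$ along $Z\to V$. It is good, and its points are $U$-morphisms from fibers of $Z$ to $Y$. Pushing $\xi$ forward along such a morphism and applying $\Gamma$ defines
\[
\psi:\mc Y\longrightarrow P=\Sym^{mm'}X'.
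\]
The projection $Z\to Y$ and its composite with $ef$ are two sections of $\mc Y$. Apply Proposition~\ref{prop:independence} to these sections and to the pullback of $\alpha$ along $L(P)\to L(X')$. This gives \eqref{eq:classes}.

\emph{Step 3: removing the section.} Let $\mc X_j$ be the $(j+1)$-fold fiber product of $\mc X$ over $U$, and put $\mc X_{-1}=U$. For $j\ge0$, the projections $\mc X_j\to\mc X$ have the diagonal as a section. By Steps 1 and 2 they are $\ell$-equivalences. So the inclusion of $L(\mc X)^\flat(\Delta^\bullet)$ in the total complex of the $L(\mc X_j)^\flat(\Delta^\bullet)$, $j\ge0$, is a quasi-isomorphism modulo $\ell$. By Theorem~\ref{thm:SV}, it remains to show that
\[
\cdots\to L(\mc X_1)^\flat\to L(\mc X_0)^\flat\to L(U)^\flat\to0
\]
is exact after h-sheafification.

Let $\xi\in L(\mc X_j)(V)$ satisfy $d\xi=0$, where $V\subset\AAA^1_T$ is admissible. We may take $T$ normal and integral. Let $\Omega$ be an algebraic closure of $k(T)$. The support of $\xi$ over $\Omega(t)$ lies above finitely many closed points of $U_{\Omega(t)}$, whose residue fields are function fields of curves over $\Omega$. By the theorem of de Jong and Starr \cite{dJS}, the fibers of $f$ over these points have rational points. These give a contraction of the \v Cech complex above them. So $\xi=d\eta$ over $\Omega(t)$, with $\eta$ lying above the same points of $U_{\Omega(t)}$.

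After a finite cover of $T$, the cycle $\eta$ is defined over $k(T)(t)$. The closures of its points in $V\times\mc X_{j+1}$ are proper over $V$, because $f$ is proper and the support of $\xi$ is finite over $V$. By flattening, after a normalized blow-up of $T$ their fibers over $T$ have dimension at most one. They are then finite over an admissible subset of $V$. Thus $\eta\in L(\mc X_{j+1})^\flat(T)$ and $d\eta=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
For $A=\ZZ/n$, apply Proposition~\ref{prop:fibration} to each prime dividing $n$, and use Lemma~\ref{lem:kato}. For $A=\ZZ$ we may assume, by birational invariance, that the fibration is a morphism. A zero-cycle of degree one with rational coefficients on its generic fiber defines a correspondence from $B$ to $X$. Zero-cycles of degree zero on a rationally connected variety are torsion over any field. By Remark~\ref{rem:integral}, this correspondence is therefore inverse to the pushforward on $KH_*\otimes\QQ$, and the integral statement follows.
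\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) is Theorem~\ref{thm:fibration} for the MRC fibration. For part (2), let (S) denote the case of (F) in which $f$ is smooth, and index all statements by a bound $d$ on $\dim X$. Tian \cite[Theorem 6.1]{Tian} proves, in all degrees,
\[
(\mathrm R)_d+(\mathrm F)_d\Rightarrow(\mathrm R)_{d+1}+(\mathrm D)_{d+1},\qquad(\mathrm D)_d+(\mathrm S)_d\Rightarrow(\mathrm F)_d.
\]
The statements are clear for $d\le1$. So it is enough to show $(\mathrm D)_d\Rightarrow(\mathrm S)_d$. Extend a smooth projective $f:X\to B$ to a morphism $\overline X\to\overline B$ of smooth projective varieties with simple normal crossing boundaries. As $f$ is proper, the boundary of $\overline X$ is the preimage of that of $\overline B$. Theorem~\ref{thm:fibration} applies to $\overline X\to\overline B$, and $(\mathrm D)_d$ applies to the boundaries. The localization sequences and the five lemma give the assertion for $f$.
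\end{proof}

\section{Quotients by finite groups}\label{sec:quotients}

We first compare fields of invariants, and then compare a quotient with its smooth locus.

\begin{prop}\label{prop:fields}
Let $G$ be a finite group, and let $F\subset F'$ be the extension of function fields given by a $G$-equivariant SRC fibration. Then $F^G\subset F'^G$ is an $\ell$-equivalence.
\end{prop}
\begin{proof}
If $G$ acts faithfully on $F$, the generic fiber descends to a smooth projective separably rationally connected variety over $F^G$, and Proposition~\ref{prop:fibration} applies. We call this the faithful case.

Let $E$ be a faithful linear representation of $G$ over $k$. By the faithful case, $F(E)^G\subset F'(E)^G$ is an $\ell$-equivalence. So it suffices to prove that
\begin{equation}\label{eq:linear}
F^G\subset F(E)^G
\end{equation}
is an $\ell$-equivalence for every function field $F$ with a $G$-action. This assertion does not depend on $E$, as one sees by applying the faithful case to $F(E\oplus E')$.

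Suppose first that $G$ is an $\ell$-group, and induct on $|G|$. We may assume that the action on $F$ is not faithful. Its kernel then contains a central subgroup $C$ of order $\ell$. Let $E_1$ be a faithful representation of $G/C$, and let $E_2$ be a nonzero representation of $G$ on which $C$ acts by a nontrivial character. Take $E=E_1\oplus E_2$ and consider
\[
F^G\subset F(E_1)^G\subset F(E_1\times\PP(E_2))^G\subset F(E)^G.
\]
The first inclusion is an $\ell$-equivalence by induction. The other two are instances of the faithful case for $G/C$. For the last one, note that $F(E)^C$ is the function field of the line bundle $\mc O(-\ell)$ over $(E_1\times\PP(E_2))_F$.

For general $G$, let $H$ be the kernel of the action on $F$. Let $P$ be a Sylow $\ell$-subgroup, and put $G'=PH$. In the tower
\[
F^P=F^{G'}\subset F(E)^{G'}\subset F(E)^P,
\]
the composite is an $\ell$-equivalence. The second extension has degree prime to $\ell$, so it induces a surjection on homology modulo $\ell$. Hence both extensions are $\ell$-equivalences. Since $H\subset G'$, we have $F(E)^{G'}=F(E)^G\otimes_{F^G}F^{G'}$. As $[G:G']$ is prime to $\ell$, transfers exhibit the map induced by \eqref{eq:linear} for $G$ as a retract of the one for $G'$.
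\end{proof}

\begin{prop}\label{prop:open}
Let a finite group $G$ act on a smooth quasi-projective scheme $X$, and let $S\subset X$ be closed, invariant and nowhere dense. Then $(X\setminus S)/G\to X/G$ is an $\ell$-equivalence.
\end{prop}
\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup. Summing over cosets gives a morphism $X/G\to\Sym^{[G:P]}(X/P)$. It induces a map $L(X/G)\to L(X/P)$ whose composite with the projection is multiplication by $[G:P]$. This is compatible with invariant open subsets, so we may assume that $G$ is an $\ell$-group. In particular, we can average over $G$.

We induct on the largest order of a stabilizer on $X$, and then use noetherian induction on $S$. By the latter and Zariski excision, we may replace $X$ by any invariant open subset that meets $S$. So we may assume the following. The scheme $X$ is affine, $S$ is smooth, $G$ permutes the components of $S$ transitively, and the stabilizers are constant on each component. Then $S/G$ is smooth. Finally, the normal bundle $N$ of $S$ has either a nowhere vanishing invariant section, or no nonzero invariant section.

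We reduce to the zero section of $N$. Embed $S$ equivariantly in a representation $E$, and extend the embedding to an equivariant map $X\to E$. Choose an invariant complement $N_E\subset S\times E$ to the tangent bundle of $S$. The addition map $N_E\to E$ is \'etale along $S$. Hence $X'=X\times_EN_E$ is \'etale over $X$ along $S$, and it retracts equivariantly onto $S$. Let $J$ be the ideal of $S$ in $X'$. An equivariant $\mc O(S)$-linear splitting of $J\to J/J^2$ gives a map $X'\to N$ which is \'etale along $S$.

The maps $X/G\leftarrow X'/G\to N/G$ are \'etale along $S/G$ too. Indeed, for $x\in S$ all three completed local rings are the invariants of the stabilizer of $x$ in the same ring. After shrinking $X'$ around $S$, both maps are \'etale and are isomorphisms over $S/G$. By Nisnevich excision and homotopy invariance, it remains to show that $(N\setminus0)/G\to S/G$ is an $\ell$-equivalence.

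If $N$ has a nowhere vanishing invariant section, write $N=N'\oplus\mc O_S$ equivariantly. Then $(N\setminus0)/G$ is covered by the open subsets
\[
(N'\setminus0)/G\times\AAA^1\qquad\text{and}\qquad N'/G\times\Gm,
\]
which meet in $(N'\setminus0)/G\times\Gm$. Lemma~\ref{lem:flat} and Mayer--Vietoris give $\Phi((N\setminus0)/G)\simeq\Phi(N'/G)\simeq\Phi(S/G)$.

Otherwise, Galois descent shows that the stabilizer of a point of $S$ fixes no nonzero normal vector. The stabilizers on $N\setminus0$ are therefore smaller than those on $S$. By induction, the inclusion of a smooth dense open subset in $(N\setminus0)/G$ is an $\ell$-equivalence. We conclude by Proposition~\ref{prop:fields}, applied to $\PP(N\oplus\mc O_S)$ over one component of $S$ and to the subgroup preserving that component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y\in(X/G)_{(a)}$. The points $x$ above $y$ form one orbit. The extension $k(x)/k(y)$ is normal, and the stabilizer of $x$ surjects onto its automorphism group $Q$. The functor $H^a(k(y),-)$ is right exact, because affine varieties of dimension $a$ have cohomological dimension at most $a$. Apply it to the exact sequence $\bigoplus_QA[Q]\to A[Q]\to A\to0$. Since purely inseparable extensions induce isomorphisms, corestriction identifies $H^a(k(x),A)_Q$ with $H^a(k(y),A)$. Therefore
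\[
KC(X,A)_G=KC(X/G,A).
\]

Let $A=\ZZ/n$. The varieties $Y$ and $X/G$ have a common smooth dense open subset. Its inclusions in both are $\ell$-equivalences, by birational invariance and Proposition~\ref{prop:open}. Lemma~\ref{lem:kato} now gives part (1). In part (2), the left vertical map is an isomorphism by Theorem~\ref{thm:fibration}. The right one is an isomorphism by Proposition~\ref{prop:fields} and by Proposition~\ref{prop:open} for $R$.

Let $A=\ZZ$. We may assume that $Y\to X/G$ is a resolution. By Remark~\ref{rem:integral}, the graph of $q$ and its transpose identify $KH_a(Y,\ZZ)\otimes\QQ$ with $KH_a(X,\ZZ)_G\otimes\QQ$, which is $KH_a(X/G,\ZZ)\otimes\QQ$. The same remark and the finite case give part (1). For part (2), choose $Y$ so that it also maps to $R/G$. This morphism is an $\ell$-equivalence for all $\ell$, and it induces rational isomorphisms by Theorem~\ref{thm:fibration}. So Remark~\ref{rem:integral} applies again.
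\end{proof}

We end with the example. As in \cite{OS}, it is a pencil of surfaces without multiple fibers whose index is greater than one.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose $\lambda\in k$ transcendental over $\mathbb F_p$, and put $h=(t-\lambda)/(t-1)$. Consider the smooth quintic surface over $k(t)$ given by
\begin{equation}\label{eq:quintic}
x_0^5+t\,x_1^5+th\,x_2^5+t^2h\,x_3^5=0.
\end{equation}
It becomes the Fermat quintic over the curve with function field $k(t^{1/5},h^{1/5})$. The product of the Fermat quintic and this curve carries the corresponding action of $\mu_5^2$. Take functorial projective resolutions \cite[Theorem E]{BR} of its quotients by $\mu_5^2$ and by the subgroup fixing $v=t^{1/5}$. This gives smooth projective threefolds $\pi:Y\to\PP^1_t$ and $X\to\PP^1_v$, whose generic fibers are \eqref{eq:quintic} over $k(t)$ and over $k(v)$. The group $G=\operatorname{Gal}(k(v)/k(t))$ acts on $X$, and $Y$ is a model of $X/G$.

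\emph{The threefold $X$ is unirational.} We adapt Shioda's parametrization \cite{Sh}. Over $k(v)$, equation \eqref{eq:quintic} becomes $y_0^5+y_1^5+h(y_2^5+y_3^5)=0$. Choose a power $m$ of $p$ with $5\mid m+1$. The surface is dominated by the one with exponent $m+1$ in place of $5$. Nondegenerate Hermitian forms of the same rank over $\mathbb F_{m^2}$ are equivalent, so the latter surface has the affine equation
\[
z_0^m+z_0+h(z_2^mz_3+z_2z_3^m)=0.
\]
Put $\beta=(hz_3)^{1/m}$ and $z=z_0+\beta z_2$. The equation becomes $z^m+z+(hz_3^m-\beta)z_2=0$. Hence $k(X)$ embeds in the rational function field $k(v^{1/m},z_3^{1/m},z)$.

\emph{Every curve on $Y$ has degree divisible by $5$ over $\PP^1$.} Choose a valuation $\nu:k^*\to\QQ$ with $\nu(\lambda)=1$. Extend it to $k(t)$ by $\nu(t)=\theta$, where $\theta\in(0,1)$ is irrational. The value group is $\QQ\oplus\ZZ\theta$, and the coefficients of \eqref{eq:quintic} have values $0,\theta,2\theta,3\theta$. Suppose \eqref{eq:quintic} has a point over a finite extension $K$ of $k(t)$. For each extension of $\nu$ to $K$, two nonzero terms of the equation have the same value. So every ramification index is divisible by $5$. By Ostrowski's lemma, each ramification index divides the corresponding local degree. Hence $5$ divides $[K:k(t)]$.

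\emph{The class $F$ of a fiber of $\pi$ is nonzero modulo $5$.} At every point of $\PP^1$, either $t$ or $h$ is a unit. Two coefficients of \eqref{eq:quintic} then have the same order, so the surface has a point over the completed field. Thus every fiber of $\pi$ has a component of multiplicity one. Suppose $5D\sim jF$ for a divisor $D$ and an integer $j$. The Picard group of a smooth quintic surface has no $5$-torsion, so we may assume that $D$ is vertical. Then $5D=\pi^*E$ for a divisor $E$ of degree $j$, and the components of multiplicity one show that $E$ is divisible by $5$. Taking $j=1$ shows that $F$ is nonzero in $\operatorname{Pic}(Y)/5\subset H^2(Y,\ZZ/5)$. Taking $j=0$ shows that $H^1(Y,\ZZ/5)=0$.

Pairing with $F$ is therefore a nonzero linear form on $KH_2(Y,\ZZ/5)$. It vanishes on the image of $q_*$, because $q^*F$ is five times a fiber of $X\to\PP^1_v$. So $q_*$ is not surjective. Finally, $H^1(Y,\ZZ/5)=0$ implies that $H^4(Y,\ZZ_5)$ surjects onto $H^4(Y,\ZZ/5)$. Thus the $5$-adic cycle class map is not surjective either.
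\end{proof}

\begin{thebibliography}{MVW}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BR]{BR} D. Bergh and D. Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.

\bibitem[CT]{CT} Y. Cao and Z. Tian, \emph{Integral Hodge/Tate conjecture of quotient varieties via weak approximation}, arXiv:2611.32494.

\bibitem[CTV]{CTV} J.-L. Colliot-Th\'el\`ene and C. Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).

\bibitem[dJS]{dJS} A. J. de Jong and J. Starr, \emph{Every rationally connected variety over the function field of a curve has a rational point}, Amer. J. Math. 125 (2003).

\bibitem[FS]{FS} E. Friedlander and A. Suslin, \emph{The spectral sequence relating algebraic $K$-theory to motivic cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

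\bibitem[Ga]{Ga} D. Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. 191 (2013).

\bibitem[Ge]{Ge} T. Geisser, \emph{Applications of de Jong's theorem on alterations}, in Resolution of singularities, Progr. Math. 181, Birkh\"auser, 2000.

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[HK]{HK} A. Huber and B. Kahn, \emph{The slice filtration and mixed Tate motives}, Compos. Math. 142 (2006).

\bibitem[HW1]{HW1} W. Hu and P. Wu, \emph{The integral Hodge conjecture for one-cycles on rationally connected varieties}, arXiv:2612.11775.

\bibitem[HW2]{HW2} W. Hu and P. Wu, \emph{The integral Lawson cycle map for one-cycles on rational connected varieties}, arXiv:2612.14622.

\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

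\bibitem[Ke]{Ke} S. Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque 391 (2017).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KS]{KS} B. Kahn and R. Sujatha, \emph{Birational motives, II: triangulated birational motives}, Int. Math. Res. Not. (2017); arXiv:1506.08385.

\bibitem[Lu]{Lu} M. L\"uders, \emph{On analogues of the Kato conjectures and proper base change for $1$-cycles on rationally connected varieties}, arXiv:2409.14497.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, 2006.

\bibitem[Ol]{Ol} M. Olsson, \emph{Hom-stacks and restriction of scalars}, Duke Math. J. 134 (2006).

\bibitem[OS]{OS} J. C. Ottem and F. Suzuki, \emph{An $\mc O$-acyclic variety of even index}, with an appendix by O. Wittenberg, arXiv:2010.06079.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, 1973.

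\bibitem[Sh]{Sh} T. Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. 211 (1974).

\bibitem[SV]{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).

\bibitem[Ti]{Tian} Z. Tian, \emph{Zero cycles on rationally connected varieties over Laurent fields}, arXiv:2010.04996v1.

\bibitem[TX]{TX} Z. Tian and Z. Xu, \emph{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties}, arXiv:2612.03876.

\end{thebibliography}

\end{document}
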